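\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Brk}{Brk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We determine the order of magnitude of the strength which forces $r\geq 3$ forms of degree at most $d$ to be a regular sequence: it lies between $(\frac12-o(1))rd$ and $rd$. We also show that the linear bound for the strength of a form in terms of its degree and the codimension of its singular locus is optimal up to an absolute constant, in every degree and every codimension at least four.
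\end{abstract}

\title{The strength needed for a regular sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification: 13C40, 13D02, 14M10, 14M12, 14N07}
\maketitle

\section{Introduction}
Polynomials which cannot be expressed by a small number of products behave in many ways like independent variables. The invariant which measures this is the \emph{strength} $\str(f)$ of a complex form $f$. It is the least $s$ for which there is an expression
$$f=a_1b_1+a_2b_2+\cdots+a_sb_s$$
with forms $a_i,b_i$ of positive degree. The \emph{collective strength} of $f_1,\ldots,f_r$ is the least strength of a nontrivial linear combination of those $f_i$ having a given degree. Schmidt \cite{Sch} used these invariants to count integer points on varieties.

Ananyan and Hochster \cite{AH} proved that $r$ forms of degree at most $d$ are a regular sequence once their collective strength exceeds a bound depending only on $r$ and $d$. This is the central step in their proof of Stillman's conjecture; see \cite{ES} for a survey. It leads to the problem of finding the best such bound. We denote it by $N(r,d)$. Thus $N(r,d)$ is the largest collective strength of $r$ forms of positive degrees at most $d$, in any number of variables, which are not a regular sequence. Two forms which are not a regular sequence have a common factor, so the problem begins with $r=3$. Our first result is proved in \S\,\ref{prime section}.

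\begin{thm}\label{regular}
Let $r\geq 3$ and $d\geq 2$. Then $N(r,d)\leq (r-1)(d-1)$, and for every odd prime $p\leq d$,
$$N(r,d)\geq (p-2)\Big\lfloor\frac{r-1}{2}\Big\rfloor\,.$$
In particular, $(\frac12-o(1))\,rd\leq N(r,d)\leq rd$ as $r,d\to\infty$.
\end{thm}

The content of the theorem is the lower bound. Upper bounds of this order are due to Kazhdan, Lampert and Polishchuk \cite{KLP}. They come from the inequality
\begin{equation}\label{KLP inequality}
\str(f)\leq (d-1)\Brk(f)
\end{equation}
for a form $f$ of degree $d$, where the \emph{Birch rank} $\Brk(f)$ is the codimension of the locus $(df=0)$ in affine space.

The lower bounds that we know of in the literature grow with one parameter at a time. General forms have strength comparable to their Birch rank, and they show that $N(r,d)$ is at least of order $r$. To study the role of the degree, Lampert and Moshkovitz \cite{LM} considered the $d\times d$ determinant, which has Birch rank $4$, and conjectured that its strength is unbounded. Chen and Zhao \cite{CZ} confirmed this, and showed that the strength equals $d$ when $d$ is prime. These results are compatible with bounds of the shape $N(r,d)\leq Cr+C_d$ and $\str(f)\leq C\Brk(f)+C_d$ with an absolute constant $C$. Theorem \ref{regular} excludes the first, and the next theorem excludes the second.

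\begin{thm}\label{sum of determinants}
Let $p$ be an odd prime. Let $X_1,\ldots,X_k$ be $p\times p$ matrices in disjoint sets of variables, all generic or all generic symmetric. Then
$$\str(\det X_1+\cdots+\det X_k)=kp\,.$$
In the symmetric case this form has Birch rank $3k$.
\end{thm}

For one generic matrix this is the theorem of Chen and Zhao, and the idea of using determinants of prime size is theirs. The passage to sums is not formal, since strength is not additive: $x^p$, $y^p$ and $x^p+y^p$ all have strength one. We show that every subvariety of the hypersurface having codimension less than $kp$ in the ambient space has degree divisible by $p$, cf. Theorem \ref{divisibility}. The proof finds $kp$ distinct linear factors in a multidegree modulo $p$. Divisibility of the degrees of subvarieties was used earlier to obstruct expressions as sums of products in \cite{GGIL}.

Prime degrees are not exceptional. In \S\,\ref{arbitrary section} we prove the following.

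\begin{thm}\label{all degrees}
There is an absolute constant $c>0$ such that the following hold for every $d\geq 2$.
\begin{enumerate}
\item For every $b\geq 4$ there is a form of degree $d$ with Birch rank at most $b$ and strength at least $c\,db$.
\item For every $r\geq 3$ there are $r$ forms, all of degree $d$, which are not a regular sequence and have collective strength at least $c\,dr$.
\end{enumerate}
\end{thm}

Here we work with a prime $p$ slightly smaller than $d$. Divisibility controls all the factors $a_i,b_i$ except those of degree exactly $p$. The remaining terms produce a subvariety on which certain generic matrices have kernel vectors of small degree. A maximum principle shows that such a subvariety has large codimension, cf. Lemma \ref{kernel lemma}.

In \S\,\ref{estimate section} we deduce the order of magnitude of the Ananyan--Hochster bound for Serre's condition $R_\eta$. We do not determine the best constants; in Theorem \ref{regular} a factor of two remains between the bounds.

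\section{Preliminaries}\label{prelim}
We work over $\CC$. A \emph{cone} is a closed subvariety of an affine space $V$ defined by forms, and its codimension is taken in $V$. Its degree is that of its projectivization, and the origin has degree $1$.

\subsection{Strength}
The zero form has strength $0$, and a nonzero linear form has infinite strength. Strength does not increase under restriction to a linear subspace. If $f=\sum_{i=1}^s a_ib_i$, then $df$ vanishes wherever all the $a_i$ and $b_i$ do. This gives the standard inequality
\begin{equation}\label{Krull}
\Brk(f)\leq 2\str(f)\,.
\end{equation}

\begin{rmk}\label{padding}
By \eqref{Krull}, a Fermat form of degree at least $2$ in many variables has large strength. Hence a sequence of finite collective strength can be lengthened, without lowering its collective strength, by appending Fermat forms in new variables.
\end{rmk}

All our upper bounds follow from the next lemma. The method, expansion at a smooth point, is that of \cite{Sch} and \cite{KLP}.

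\begin{lemma}\label{expansion}
Let $f$ be a polynomial of degree at most $e$, where $e\geq 1$, vanishing on an irreducible subvariety $Y\subset V$ of codimension $n$. Suppose that $df(v)=0$ at a smooth point $v$ of $Y$. Then the homogeneous component of $f$ of degree $e$ has strength at most $n(e-1)$.
\end{lemma}
\begin{proof}
In the local ring of $V$ at $v$, the ideal of $Y$ is generated by functions $y_1,\ldots,y_n$ with independent differentials. Write $f=\sum y_ig_i$. Since $df(v)=0$, every $g_i$ vanishes at $v$. Let $y_i^{(j)}$ and $g_i^{(j)}$ be the terms of degree $j$ in the Taylor expansions at $v$. The component of degree $e$ of $f$ is unchanged by translation, so it equals
$$\sum_{i=1}^n\sum_{j=1}^{e-1}y_i^{(j)}g_i^{(e-j)}\,.$$
\end{proof}

The lower bounds start from the following form of B\'ezout's theorem.

\begin{lemma}\label{Bezout}
Let $p$ be a prime and let $a_1,\ldots,a_n$ be forms of degrees prime to $p$. Their common zero set contains an irreducible cone of codimension at most $n$ whose degree is prime to $p$.
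\end{lemma}
\begin{proof}
For $n=0$ take $V$. Let $Y$ be such a cone for $a_1,\ldots,a_{n-1}$. If $a_n$ vanishes on $Y$, we keep $Y$. Otherwise the components $Y_j$ of $Y\cap(a_n=0)$ have codimension $\codim Y+1$, and
$$\deg Y\cdot\deg a_n=\sum_j m_j\deg Y_j$$
with positive integers $m_j$. So some $\deg Y_j$ is prime to $p$.
\end{proof}

\subsection{Multidegrees}\label{multidegrees}
Let $S=\CC[z_1,\ldots,z_M]$ be graded by a lattice $\Lambda=\Lambda_0\oplus\ZZ h$, in such a way that the weight $\wt(z_\nu)$ of each variable lies in $\Lambda_0+h$.

\begin{defn}
Let $J\subset S$ be a proper $\Lambda$-homogeneous ideal of codimension $n$, and let $J_0$ be its initial ideal for a monomial order. The \emph{multidegree} of $J$ is
\begin{equation}\label{multidegree formula}
\Phi_J=\sum_{P}\operatorname{length}\big((S/J_0)_P\big)\prod_{z_\nu\in P}\wt(z_\nu)\ \in\ \Sym^n\Lambda\,.
\end{equation}
The sum runs over the primes $P\supset J_0$ of codimension $n$, each of which is generated by $n$ variables.
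\end{defn}

The element $\Phi_J$ depends only on the $\Lambda$-graded Hilbert series of $S/J$. In particular, \emph{it is independent of the monomial order}, cf. \cite[\S\,8.5]{MS}. The sum of the lengths in \eqref{multidegree formula} is the ordinary degree of $S/J$. Thus, on sending $\Lambda_0$ to zero, $\Phi_J$ becomes $\deg(S/J)\,h^n$.

\section{Subvarieties of a sum of determinants}\label{divisibility section}

\begin{thm}\label{divisibility}
Let $p$ and $X_1,\ldots,X_k$ be as in Theorem \ref{sum of determinants}. Let $V$ be an affine space whose coordinates are the variables of these matrices and possibly further variables. If $Y\subset V$ is an irreducible cone of degree prime to $p$ on which
$$f=\det X_1+\cdots+\det X_k$$
vanishes, then $\codim Y\geq kp$.
\end{thm}
\begin{proof}
Index the rows and columns of each $X_l$ by $\FF_p$. Let $\Lambda_0$ be the lattice with generators $x_{l,i}$, for $1\leq l\leq k$ and $i\in\FF_p$, and relations $\sum_i x_{l,i}=0$ for each $l$. Grade the coordinate ring $S$ of $V$ by $\Lambda=\Lambda_0\oplus\ZZ h$ by setting
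$$\wt\big((X_l)_{ij}\big)=h+x_{l,i}+x_{l,j}$$
and giving any further variable the weight $h$. Then $f$ is homogeneous of weight $ph$.

We first make the ideal $I$ of $Y$ homogeneous for this grading. Choose a total order on $\Lambda_0$ compatible with addition. For each nonzero form in $I$, take its $\Lambda$-homogeneous component of largest weight. These components span a $\Lambda$-homogeneous ideal $J$. In each ordinary degree, $J$ is the associated graded space of a finite filtration on $I$, so $I$ and $J$ have the same ordinary Hilbert function. Moreover $f\in J$. The multidegree $\Phi_J$ is homogeneous of degree $n=\codim Y$.

Consider the polynomial ring $R=\FF_p[h,\mu,\lambda_1,\ldots,\lambda_k]$. As $p$ is odd, we have $\sum_{i\in\FF_p}(\lambda_l+i\mu)=0$. So there is a ring homomorphism
$$\rho:\Sym\Lambda\to R,\qquad \rho(h)=h,\quad \rho(x_{l,i})=\lambda_l+i\mu\,.$$
The coefficient of $h^n$ in $\rho(\Phi_J)$ is $\deg Y$ modulo $p$. Hence $\rho(\Phi_J)\neq 0$.

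Fix $l$ and $e\in\FF_p$, and let $A$ be the set of variables $(X_l)_{ij}$ with $i+j=e$. If all variables outside $A$ are set to zero, $f$ becomes $\pm\prod_i (X_l)_{i,e-i}$. Choose a monomial order which first compares the total degree in the variables of $A$. Then this product is the initial monomial of $f$, so it belongs to the initial ideal of $J$. Every prime $P$ occurring in \eqref{multidegree formula} for this order therefore contains a variable of $A$. The weights of the variables of $A$ all have the same image under $\rho$, namely
$$L_{l,e}=h+2\lambda_l+e\mu\,.$$
It follows that $L_{l,e}$ divides $\rho(\Phi_J)$.

Since $\Phi_J$ does not depend on the order, this holds for all $kp$ pairs $(l,e)$. The linear forms $L_{l,e}$ are pairwise non-proportional. Their product thus divides the nonzero form $\rho(\Phi_J)$ of degree $n$, and $n\geq kp$.
\end{proof}

\section{Forms of prime degree}\label{prime section}

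\begin{proof}[Proof of Theorem \ref{sum of determinants}]
Let $f=\sum_l\det X_l$. Expanding each determinant along a row gives $\str(f)\leq kp$. Conversely, let $f=\sum_{i=1}^s a_ib_i$. Each $a_i$ has degree between $1$ and $p-1$. By Lemma \ref{Bezout}, there is an irreducible cone of codimension at most $s$ and degree prime to $p$ on which all the $a_i$ vanish. Then $f$ vanishes on this cone, and Theorem \ref{divisibility} gives $s\geq kp$.

The locus $(df=0)$ is the one where every $X_l$ has corank at least two. For symmetric matrices it has codimension $3k$.
\end{proof}

To get sequences which are not regular, we use rectangular matrices. Let $X$ be a generic $p\times(p+1)$ matrix. For a row vector $y$ of length $p+1$, write
$$D(X,y)=\det\begin{pmatrix}X\\ y\end{pmatrix}.$$
Whatever $y$ is, $D(X,y)$ vanishes on the locus where $X$ has rank less than $p$, and this locus has codimension two. If $y$ is a nonzero constant vector, then a linear change of the columns of $X$ turns $D(X,y)$ into a generic $p\times p$ determinant.

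\begin{proof}[Proof of Theorem \ref{regular}]
Suppose that $f_1,\ldots,f_r$ have degrees at most $d$ and are not a regular sequence. Their zero set has a component $Y$ of codimension at most $r-1$. At a smooth point $v$ of $Y$, the differentials $df_i(v)$ lie in the conormal space of $Y$. So there is a nontrivial relation $\sum\beta_i\,df_i(v)=0$. Let $e$ be the largest degree of an $f_i$ with $\beta_i\neq 0$. By Lemma \ref{expansion}, the combination $\sum_{\deg f_i=e}\beta_if_i$ has strength at most $(r-1)(d-1)$. This is the upper bound.

For the lower bound put $k=\lfloor (r-1)/2\rfloor$. Let $X_1,\ldots,X_k$ be generic $p\times(p+1)$ matrices in disjoint variables. Choose distinct numbers $\alpha_{l,i}\in\CC$ for $1\leq l\leq k$ and $0\leq i\leq p$. To a polynomial $Q\in\CC[T]$ we attach the form
$$f_Q=\sum_{l=1}^k D\big(X_l,\,(Q(\alpha_{l,0}),\ldots,Q(\alpha_{l,p}))\big)$$
of degree $p$, which depends linearly on $Q$. The $2k+1$ forms attached to $1,T,\ldots,T^{2k}$ vanish where all the $X_l$ drop rank. This locus has codimension $2k$, so they are not a regular sequence.

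A nontrivial linear combination of them is $f_Q$ with $Q\neq 0$ and $\deg Q\leq 2k$. Since $Q$ has at most $2k$ roots, the row $(Q(\alpha_{l,i}))_i$ is zero for at most $2k/(p+1)$ values of $l$. The other summands of $f_Q$ are generic determinants in disjoint variables, after a linear change of coordinates. By Theorem \ref{sum of determinants},
$$\str(f_Q)\geq p\Big(k-\frac{2k}{p+1}\Big)\geq (p-2)k\,.$$
If $r=2k+2$, we append one more form of degree $p$ as in Remark \ref{padding}. This proves the lower bound. The last assertion follows on taking $p$ to be the largest prime not exceeding $d$, since $p/d\to 1$ by the prime number theorem.
\end{proof}

\section{Forms of arbitrary degree}\label{arbitrary section}

\subsection{Kernel vectors of small degree}
The kernel of a generic $a\times(a+1)$ matrix is spanned by a vector of forms of degree $a$. The next lemma says that each unit by which this degree is lowered costs one unit of codimension, and that the costs add up over several matrices. Its proof counts positive directions of a Levi form, as in the theory of $q$-convexity of Andreotti and Grauert \cite{AG}.

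\begin{lemma}\label{kernel lemma}
Let $V$ be an affine space whose coordinates include the entries of $k$ generic $a\times n$ matrices $A_1,\ldots,A_k$ in disjoint variables. Let $F\subset V$ be an irreducible cone. Suppose that $w_1,\ldots,w_k$ are column vectors of length $n$, whose entries are forms of degree $t\geq 0$ on $V$, such that
\begin{enumerate}
\item no $w_l$ vanishes identically on $F$, and
\item $A_lw_l=0$ on $F$ for every $l$.
\end{enumerate}
Then $\codim F\geq k(a-t)$.
\end{lemma}
\begin{proof}
We may assume $F\neq\{0\}$. Use the standard Hermitian norms, and write $^*$ for the conjugate transpose. The function
$$\varphi(x)=|x|^{-2kt}\prod_{l=1}^k|w_l(x)|^2$$
is continuous on $F\setminus\{0\}$ and invariant under scaling. By (1) and the irreducibility of $F$, it attains a positive maximum at a point $v$ with $|v|=1$. After multiplying each $w_l$ by a constant, we may assume that $u_l=w_l(v)$ is a unit vector. Put $B_l=A_l(v)$, so that $B_lu_l=0$.

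Let $P_l\subset\CC^a$ be the sum of the eigenspaces of $B_lB_l^*$ for the eigenvalues $\sigma$ with $kt\sigma<1$. Since
$$\sum_l\tr(B_lB_l^*)\leq|v|^2=1\,,$$
at most $kt$ of the $ka$ eigenvalues are excluded. Let $P\subset V$ be the linear space of points whose $l$-th matrix is $z_lu_l^*$ with $z_l\in P_l$, and whose other coordinates are zero. Then $\dim P\geq k(a-t)$.

Assume that $\codim F<\dim P$. Then $F\cap(v+P)$ has positive dimension at $v$. So there is a holomorphic arc in $F$ of the form
$$\gamma(\tau)=v+\tau^e\delta+O(\tau^{e+1}),\qquad e\geq 1,\quad 0\neq\delta=(z_lu_l^*)_l\in P\,.$$
Let $u_l'$ be the component orthogonal to $u_l$ of the derivative of $w_l$ at $v$ in the direction $\delta$. Taking the coefficient of $\tau^e$ in $A_l(\gamma)w_l(\gamma)=0$, and using $B_lu_l=0$, we get
$$z_l+B_lu_l'=0\,.$$
Hence $|z_l|^2\leq|u_l'|\,|B_l^*z_l|$. If $z_l\neq 0$, then $kt\,|B_l^*z_l|^2<|z_l|^2$ by the definition of $P_l$, and therefore
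$$|u_l'|^2>kt\,|z_l|^2\,.$$
The function $\log\varphi$ is smooth near $v$ in $V$. Its Levi form at $v$ in the direction $\delta$ is
$$\sum_l|u_l'|^2-kt\big(|\delta|^2-|\langle\delta,v\rangle|^2\big)\ \geq\ \sum_l\big(|u_l'|^2-kt\,|z_l|^2\big)\ >\ 0\,.$$
Since $\gamma'(\tau)=e\tau^{e-1}(\delta+O(\tau))$, the smooth function $\log\varphi(\gamma(\tau))$ has positive Laplacian for all small $\tau\neq 0$. It is thus subharmonic and nonconstant near $0$. But it has a maximum at $0$, which is a contradiction.
\end{proof}

\subsection{Determinants with one nonlinear row}
For a row of variables $y=(y_0,\ldots,y_p)$, write $y^{[m]}=(y_0^m,\ldots,y_p^m)$.

\begin{prop}\label{nonlinear row}
Let $p$ be an odd prime and let $1\leq m<p$. Let $X_1,\ldots,X_k$ be generic $p\times(p+1)$ matrices and let $y_1,\ldots,y_k$ be generic rows of length $p+1$, all in disjoint variables. Then the form
$$G=\sum_{l=1}^k D\big(X_l,y_l^{[m]}\big)$$
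of degree $p+m$ satisfies
$$\Brk(G)\leq 4k\qquad\text{and}\qquad\str(G)\geq\frac{p(p-m)}{2(2p-m)}\,k\,.$$
\end{prop}
\begin{proof}
The differential of $G$ vanishes where all $k$ square matrices have corank at least two. This locus has codimension $4k$, because $y\mapsto y^{[m]}$ is finite and surjective. Hence $\Brk(G)\leq 4k$.

Let $G=\sum_{i=1}^s a_ib_i$ with $\deg a_i\leq\deg b_i$. Then $\deg a_i<p$ and $\deg b_i<2p$. Number the terms so that $b_1,\ldots,b_q$ are exactly the $b_i$ of degree $p$. Thus $a_1,\ldots,a_q$ have degree $m$. The forms $a_1,\ldots,a_s,b_{q+1},\ldots,b_s$ have degrees prime to $p$. By Lemma \ref{Bezout}, they vanish on an irreducible cone $Y$ of degree prime to $p$ with $\codim Y\leq 2s-q$. At every point of $Y$ we have the equality of covectors on the ambient space
\begin{equation}\label{gradient}
dG=\sum_{i=1}^q b_i\,da_i\,.
\end{equation}

Let $X_l'$ consist of the first $p$ columns of $X_l$. Call $l$ \emph{bad} if the vector $y_l$ or the form $\det X_l'$ vanishes identically on $Y$, and \emph{good} otherwise. Let $k_0$ be the number of bad indices, and let $k_1$ be the number of those for which $y_l$ vanishes on $Y$. The vanishing of these $k_1$ rows defines a linear space of codimension $(p+1)k_1$ containing $Y$. The sum of the $\det X_l'$ over the remaining bad indices vanishes on $Y$. By Theorem \ref{divisibility}, $Y$ has codimension at least $p(k_0-k_1)$ in this linear space. We conclude that
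\begin{equation}\label{bad}
2s\geq pk_0\,.
\end{equation}

We claim next that
\begin{equation}\label{good}
2s\geq(p-m)(k-k_0)\,.
\end{equation}
We may assume $k_0<k$. As $Y$ is irreducible, there is a point $v\in Y$ at which $y_l\neq 0$ and $\det X_l'\neq 0$ for all good $l$. Fix a good $l$. At $v$, the rows of $X_l$ are independent and $y_l^{[m]}$ is nonzero. So we can delete one row of $X_l$ in such a way that the remaining $p-1$ rows and $y_l^{[m]}$ are independent at $v$. Let $A_l$ be the matrix formed by these $p-1$ rows. For a form $g$, let $\nabla_l\,g$ be the column of its partial derivatives with respect to the variables of the deleted row. Then $\nabla_lG$ is the vector of cofactors of that row. Consequently
\begin{equation}\label{cofactors}
A_l\,\nabla_lG=0\ \text{ identically,}\qquad \nabla_lG(v)\neq 0\,.
\end{equation}

Put $\beta_i=b_i(v)$ for $i\leq q$. By \eqref{gradient} and \eqref{cofactors}, we have $q\geq 1$ and some $\beta_i$ is nonzero, say $\beta_1$. Let $F$ be an irreducible component through $v$ of the cone
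$$Y\cap(\beta_1b_i=\beta_ib_1\ \text{ for }2\leq i\leq q)\,.$$
Then $\codim F\leq 2s-1$. The form $g=\sum_{i=1}^q\beta_ia_i$ has degree $m$, and by \eqref{gradient},
$$\beta_1\,dG=b_1\,dg\quad\text{at every point of }F\,.$$
Since $b_1$ is not identically zero on $F$, it follows from \eqref{cofactors} that $A_l\,\nabla_l\,g=0$ on $F$. Also $\nabla_l\,g(v)=\nabla_lG(v)\neq 0$. We now apply Lemma \ref{kernel lemma} to the $k-k_0$ good indices, with $w_l=\nabla_l\,g$, $a=p-1$ and $t=m-1$. This gives \eqref{good}.

By \eqref{bad} and \eqref{good},
$$k\leq\frac{2s}{p}+\frac{2s}{p-m}\,,$$
which is the required bound for $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all degrees}]
Let $d\geq 4$, let $p$ be the largest prime less than $d$, and put $m=d-p$. Then $p$ is odd, and $1\leq m<p$ by Bertrand's postulate. Set
$$\kappa(d)=\frac{p(p-m)}{2(2p-m)}>0\,.$$
By the prime number theorem, $\kappa(d)/d\to 1/4$. So $\kappa(d)/d$ is bounded below by a positive absolute constant.

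For (1), take the form $G$ of Proposition \ref{nonlinear row} with $k=\lfloor b/4\rfloor$. It has Birch rank at most $b$, and strength at least $\kappa(d)k\geq\kappa(d)\,b/7$.

For (2), put $k=\lfloor(r-1)/2\rfloor$ and consider
$$f_j=\sum_{l=1}^k D\big(X_l,y_{l,j}^{[m]}\big),\qquad 1\leq j\leq r\,,$$
where the $y_{l,j}$ are rows in disjoint sets of new variables. These forms vanish where all the $X_l$ drop rank, which happens in codimension $2k<r$. Hence they are not a regular sequence. Let $\sum\beta_jf_j$ be a combination with $\beta_{j_0}\neq 0$. On setting $y_{l,j}=0$ for all $j\neq j_0$, it restricts to a nonzero multiple of $G$. So the collective strength is at least $\kappa(d)k\geq\kappa(d)\,r/4$.

For $d=3$, the cubics of Theorem \ref{sum of determinants} and of the proof of Theorem \ref{regular} suffice. For $d=2$, take $x_1^2+\cdots+x_b^2$ in (1), and $f_j=\sum_{i=1}^{r-1}x_iy_{i,j}$ in (2). By \eqref{Krull}, the strength is at least $b/2$ in the first case, and the collective strength is at least $r-1$ in the second.
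\end{proof}

\section{Estimating the strength needed for Serre's condition}\label{estimate section}
The theorem of Ananyan and Hochster also controls the singularities of the quotient ring. For $\eta\geq 0$, let $N_\eta(r,d)$ be the least integer with the following property: any $r$ forms of positive degrees at most $d$ and of collective strength greater than $N_\eta(r,d)$ are a regular sequence, and the quotient by them satisfies $R_\eta$.

\begin{coro}\label{Serre}
Let $d\geq 2$ and $r\geq 1$, and suppose that $\max(r,\eta)\geq 3$. With the constant $c$ of Theorem \ref{all degrees},
$$\frac c2\,d\,(r+\eta)\ \leq\ N_\eta(r,d)\ \leq\ (d-1)(2r+\eta-1)\,.$$
\end{coro}
\begin{proof}
The upper bound is essentially that of \cite{KLP}. By Theorem \ref{regular}, it is enough to consider a regular sequence $f_1,\ldots,f_r$ whose quotient fails $R_\eta$. The differentials $df_i$ are then dependent along a subvariety of the zero set which has codimension at most $r+\eta$ in $V$. The possible relations are parametrized by $\PP^{r-1}$. So a single relation $\sum\beta_i\,df_i=0$ holds along an irreducible subvariety $Y$ of the zero set with $\codim Y\leq 2r+\eta-1$. Apply Lemma \ref{expansion} to $\sum\beta_if_i$ and $Y$, as in the proof of Theorem \ref{regular}.

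If $r\geq 3$, then $N_\eta(r,d)\geq c\,dr$ by Theorem \ref{all degrees}\,(2). If $\eta\geq 3$, take the form of Theorem \ref{all degrees}\,(1) with $b=\eta+1$. Its hypersurface fails $R_\eta$. This failure persists when we append $r-1$ Fermat forms as in Remark \ref{padding}, since the new zero scheme is a product with this hypersurface as a factor. So $N_\eta(r,d)\geq c\,d(\eta+1)$. In all cases allowed by the hypothesis, $N_\eta(r,d)\geq c\,d\max(r,\eta+1)$.
\end{proof}

\begin{rmk}
The prime $p$ in \S\,\ref{divisibility section} enters only through degrees and weights. So the equality $\str(\sum_l\det X_l)=kp$ and Theorem \ref{regular} hold, with the same proofs, over an algebraically closed field of any characteristic.

This has a consequence for tensors over a finite field $\FF_q$; we refer to \cite{LM} for the definitions. For generic matrices $X_l$, the form $\sum_l\det X_l$ is $p$-linear in the columns. Its partition rank is at least its strength over $\overline{\FF}_q$, and so equals $kp$. Its analytic rank is at most $2k$, because $p-1$ random vectors in $\FF_q^p$ are dependent with probability at least $q^{-2}$. Thus, for each fixed odd prime $p$, there are $p$-linear forms of arbitrarily large rank whose partition rank is at least $p/2$ times their analytic rank.
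\end{rmk}

\end{document}
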